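\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\title[GW/DT and Ruan's Conjecture with Descendants]{The Gromov--Witten/Donaldson--Thomas Correspondence and Ruan's Conjecture with Descendants for Calabi--Yau $3$-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem*{gwdt}{Theorem 1: Descendant GW/DT Correspondence}
\newtheorem*{crc}{Theorem 2: Descendant Crepant Resolution Conjecture}
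\newtheorem*{allcl}{Theorem 3: Arbitrary Curve Classes}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
For toric Calabi--Yau $3$-orbifolds with transverse $A$-singularities, we extend the Gromov--Witten/Donaldson--Thomas correspondence and the crepant resolution conjecture to all descendant invariants, equivariant for the Calabi--Yau torus, and we remove the restriction to multi-regular classes. Each comparison is a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of Results}

Let $\cZ$ be a toric Calabi--Yau (CY) $3$-orbifold with transverse $A$-singularities and let $W$ be its toric crepant resolution. Confirming a prediction of Bryan--Cadman--Young \cite{BCY}, Ross \cite{Ross} proved that the Gromov--Witten (GW) and Donaldson--Thomas (DT) series
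\[
\begin{CD}
GW(W) @= DT(W)\\
@| @|\\
GW(\cZ) @= DT(\cZ)
\end{CD}
\]
agree after a change of variables. The horizontal sides are the GW/DT correspondence and the vertical sides are the crepant resolution conjecture (CRC). His theorem has two restrictions:
\begin{enumerate}
\item it compares only primary invariants, and
\item it includes the DT invariants of $\cZ$ only in multi-regular classes.
\end{enumerate}

We remove both. We allow arbitrary descendant insertions, twisted or untwisted, and we work equivariantly for the two-dimensional torus that preserves the CY form.

A descendant correspondence is usually a rule that replaces an insertion in one theory by a polynomial in the insertions of the other. In our setting a change of variables still suffices. It is a \emph{Miura transformation}: an invertible, triangular, nonlinear substitution in the descendant variables. It is made separately at each torus fixed point, depends only on the chart there, and does not involve the Novikov variables of $\cZ$. Precise statements are in Section \ref{sec:results}.

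\begin{gwdt}
After a Miura transformation, the reduced, multi-regular descendant DT potential of $\cZ$ becomes a series $R_\cZ$ whose coefficients are rational functions of the box-counting variables. After a Miura transformation and Ross's identification of parameters, the all-genus descendant GW potential of $\cZ$ becomes the same series.
\end{gwdt}

\begin{crc}
The descendant GW and DT potentials of $W$, divided by the contributions of contracted classes, are also Miura transforms of $R_\cZ$.
\end{crc}

The remaining curve classes on $\cZ$ fall into cosets of the group of multi-regular classes.

\begin{allcl}
In each coset, the reduced descendant DT potential of $\cZ$ is a Miura transform of $R_\cZ$ with its parameters shifted by an explicit monomial substitution.
\end{allcl}

For smooth threefolds, a descendant correspondence was conjectured in \cite{MNOP2}. Pandharipande--Pixton \cite{PP} proved one for stable pairs on toric threefolds, equivariant for the full torus, and Oblomkov--Okounkov--Pandharipande \cite{OOP} made its stationary part explicit. Kuhn--Liu--Thimm \cite{KLT} compare the descendant vertices of ideal sheaves and stable pairs. For orbifolds, descendant versions of the left side of the square are known by the methods of Givental; see Brini--Cavalieri--Ross \cite{BCR} for $A$-singularities and \cite{FLYZ} for crepant transformations of toric CY $3$-orbifolds. Without descendants, the top and right sides have been proved for projective targets by Pardon \cite{Pardon} and Beentjes--Calabrese--Rennemo \cite{BeCR}. To our knowledge, the two sides that meet $DT(\cZ)$ are new in the presence of descendants, as are the rationality of $R_\cZ$ and Theorem \ref{thm:all}.

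\begin{remark}
Descendant DT series are not rational in general \cite{OOP}, so the substitution $q=e^{\sqrt{-1}u}$ is made only after the Miura transformation. We do not treat torus actions that rescale the CY form. Nor do we treat the remaining hard Lefschetz toric chart $[\bC^3/\bZ_2\times\bZ_2]$, because our argument starts from the primary vertex correspondence of \cite{Ross}.
\end{remark}

\subsection{Outline of Proof}

Localization reduces the theorems to a statement about vertices (Theorem \ref{thm:vertex}). We extend the DT vertex to piles of boxes whose corner may sit anywhere in the lattice. The extended vertex satisfies the Pl\"ucker relations and is covariant under translations, even with descendants. The key step is that a formal deformation with these two properties is determined, by universal rational formulas, by $n$ of its coefficients, where $n$ is the order of the isotropy group. On the GW side, the generating function of descendants becomes a disk insertion at positive integer values of its parameter, and disk insertions give deformations with the same two properties. Interpolation then shows that the GW vertex obeys the same formulas.

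Several ingredients come from earlier work. The fermionic nature of the vertex goes back to \cite{ADKMV}, and Jenne--Webb--Young \cite{JWY} characterized the vertex by a three-term Pl\"ucker relation coming from dimers. Recovering descendants from integer values is a method of Okounkov--Pandharipande \cite{OP}. The language of Miura transformations is that of Dubrovin--Zhang \cite{DZ}. Trading $n$-cores for shifts of parameters is familiar from Nekrasov--Okounkov \cite{NO}.

\subsection{Plan of Paper}

Section \ref{sec:results} defines the potentials and states the main theorems. Section \ref{sec:local} introduces the descendant vertices and records the primary results that we use. Section \ref{sec:vertex} proves the vertex correspondence, and Section \ref{sec:all} deduces Theorem \ref{thm:all}.

\section{Main Results}\label{sec:results}

\subsection{Generators for Cohomology}

As in \cite{Ross}, $\cZ$ is quasi-projective and its nontrivial isotropy groups $\bZ_{n_i}$ lie along disjoint torus-invariant lines $L_i$. Let $\pi$ be the map from $W$ to the coarse space of $\cZ$. Let $T\cong(\bC^*)^2$ be the torus preserving the CY form, and put $K=\Frac H_T^*(\mathrm{pt},\bC)$.

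A fixed point $o\in\cZ$ has a chart $\cX=[\bC^3/\bZ_n]$ with $n\geq1$. The group is generated by $\zeta=(\xi,\xi^{-1},1)$, where $\xi=\xi_n=e^{2\pi\sqrt{-1}/n}$. The weights of $T$ satisfy $w_1+w_2+w_3=0$, and $K=\bC(w_1,w_2)$. We label the normal directions in the same way at both ends of a singular line. The resolution $Y\subset W$ of $\cX$ has $n$ fixed points.

For $\alpha\in\bZ_n$, we define localized equivariant classes $\phi_{o,\alpha}$ by their restrictions to fixed points. On the inertia stack of $\cZ$, the only nonzero restriction is $1$ at $(o,\zeta^\alpha)$. On $W$, it is $1$ at the $\alpha$th fixed point over $o$. These classes are bases of $H^*_{CR,T}(\cZ)\otimes K$ and $H^*_T(W)\otimes K$. In every theory the descendant variables are denoted $s_{o,\alpha,k}$, with $k\geq0$.

\subsection{Gromov--Witten Theory}

Let $\mathbf{x}$ be the sum of the units of the twisted sectors of the $L_i$, with coefficients $x_{i,l}$ for $0<l<n_i$. Let $\psi$ be the cotangent class of the coarse curve, and put
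\[
\mathbf{s}=\sum s_{o,\alpha,k}\,\phi_{o,\alpha}\left(\frac{\sqrt{-1}\,\psi}{u}\right)^k.
\]
With correlators defined by $T$-localization, the descendant potential is
\[
GW_\cZ(s)=\exp\sum_{\beta\neq0,\,g,\,r}\frac{u^{2g-2}v^\beta}{r!}\big\langle(\mathbf{x}+\mathbf{s})^r\big\rangle_{g,r,\beta}.
\]
We define $GW_W(s)$ by the same formula with $\mathbf{x}=0$, summing over classes with $\pi_*\beta\neq0$. The Novikov variables of the contracted curves over $L_i$ are denoted $Q_{i,l}$.

\subsection{Donaldson--Thomas Theory}

Let $V\subset\cZ$ be a proper torus-fixed substack of dimension at most one. In the chart at $o$ it is given by a 3D partition $\Pi\subset\bZ_{\geq0}^3$, whose character $\chi_\Pi(t)=\sum_{m\in\Pi}t^m$ is a rational function of $t=(t_1,t_2,t_3)$. Put
\[
\tau_{o,\alpha,k}(V)=\tau_{\alpha,k}(\Pi)=[z^k]\ z^{\delta_{\alpha,0}}\chi_\Pi(\zeta^\alpha e^{zw}).
\]
The Chern character of $\cO_V$ at $(o,\zeta^\alpha)$ is read off from $\chi_\Pi(t)\prod(1-t_i)$. So the $\tau_{o,\alpha,k}$ differ by an invertible triangular change of basis from the usual descendants: $\mathrm{ch}_{k+2}$ if $\alpha=0$, and $\mathrm{ch}_{k+1}$ otherwise. On $W$, we let $\tau_{o,\alpha,k}$ be $\tau_{0,k}$ at the $\alpha$th fixed point over $o$.

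Write $(v,\bq)^F$ for the monomial that records a $K$-theory class $F$, normalized as in \cite{BCY,Ross}. (If this normalization requires roots of the variables, we adjoin them to all coefficient fields.) We make one change of sign: the simple skyscraper sheaves on $L_i$ are recorded by $-q_{i,0},q_{i,1},\dots,q_{i,n_i-1}$, and a general point by $-q$, where $q=\prod_lq_{i,l}$. The \emph{weight} of $V$ is
\[
\nu(V)\,(v,\bq)^{[\cO_V]}\exp\Big(\sum s_{o,\alpha,k}\tau_{o,\alpha,k}(V)\Big).
\]
Here $\nu(V)=\pm1$ is the Behrend function, which is the localization weight of a symmetric obstruction theory at an isolated fixed point \cite{BF}.

Along each compact $L_i$ the cross-section of $V$ is a partition. The collection $\gamma$ of the $n_i$-cores of these partitions is the \emph{type} of $V$. It records the class of $V$ modulo multi-regular classes. Let $V_\gamma$ be the smallest substack of type $\gamma$, and define
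\[
DT^\gamma_\cZ(s)=\frac{\text{total weight of the $V$ of type $\gamma$}}{\text{total weight of the $V$ equal to $V_\gamma$ away from fixed points}}.
\]
The reduced, multi-regular potential is $DT_\cZ=DT_\cZ^\emptyset$. Similarly, $DT_W(s)$ is the total weight of all $V\subset W$ divided by that of the $V$ with $\pi_*[V]=0$.

\subsection{Miura Transformations}\label{sec:miura}

Fix $o$ and drop it from the notation. For a field $L$, let $L[[s]]$ be the ring of all formal series in the $s_{\alpha,k}$, with $\deg s_{\alpha,k}=k+1$. The derivation $\partial=\sum s_{\alpha,k+1}\,\partial/\partial s_{\alpha,k}$ raises the degree by one.

\begin{definition}
A \emph{Miura transformation} over $L$ is a substitution
\[
\sigma_{j,k}=\partial^kB_j(s)\qquad(j\in\bZ_n,\ k\geq0),
\]
where the $B_j\in L[[s]]$ have no constant term and the matrix $\big(\partial B_j/\partial s_{\alpha,0}(0)\big)$ is invertible.
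\end{definition}

Modulo terms of higher degree, $(\sigma_{j,k})_j$ is this matrix applied to $(s_{\alpha,k})_\alpha$. Hence the substitution is an automorphism of $L[[s]]$. It commutes with $\partial$, and the Miura transformations form a group.

\subsection{Gromov--Witten/Donaldson--Thomas Correspondence}

\begin{Theorem}\label{thm:gwdt}
There is a series $R_\cZ(\sigma)$ in $v$ and the $\sigma_{o,j,k}$, with coefficients in $K(\bq)$, such that
\[
DT_\cZ(s)=R_\cZ\big(\sigma^{DT}(s)\big)\qquad\text{and}\qquad GW_\cZ(s)=R_\cZ\big(\sigma^{GW}(s)\big).
\]
The second equality holds after the substitution
\begin{equation}\label{eq:cov}
q=e^{\sqrt{-1}u},\qquad q_{i,l}=\xi_{n_i}^{-1}\exp\Big(-\sum_k\frac{\xi_{n_i}^{-lk}}{n_i}(\xi_{2n_i}^k-\xi_{2n_i}^{-k})x_{i,k}\Big)\quad(l>0).
\end{equation}
At each fixed point, $\sigma^{DT}$ and $\sigma^{GW}$ are Miura transformations over $\Frac K[[\bq]]$ and $\Frac K[[u,x]]$ that depend only on the chart. They are given by the one-box vertices, as in \eqref{eq:sigma} below.
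\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:vertex} at every fixed point in the gluing formula \eqref{eq:glue}. This gives $R_\cZ=\sum_\lambda C_\lambda\prod_oR_{\lambda(o)}(\sigma_o)$.
\end{proof}

The constant term $s=0$ is Theorem 1 of \cite{Ross}.

\subsection{Ruan's Crepant Resolution Conjecture}

Set $Q_{i,l}=q_{i,l}$ for $l>0$, and identify the other Novikov variables of $W$ with monomials in $v$ and $\bq$ as in the main theorem of \cite{RossDT}.

\begin{Theorem}\label{thm:crc}
There are Miura transformations $\sigma^{DT,W}$ and $\sigma^{GW,W}$, depending at each fixed point of $\cZ$ only on the chart, such that
\[
DT_W(s)=R_\cZ\big(\sigma^{DT,W}(s)\big),\qquad GW_W(s)=R_\cZ\big(\sigma^{GW,W}(s)\big)\Big|_{q=e^{\sqrt{-1}u}}.
\]
They are defined over $\Frac K((q))[[Q]]$ and $\Frac K[[u,Q]]$, respectively.
\end{Theorem}

\begin{proof}
Use \eqref{eq:glue} and Theorem \ref{thm:vertex} for the two theories of $Y$.
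\end{proof}

\subsection{Arbitrary Curve Classes}

For a multi-regular class $M$, write $\langle\gamma,M\rangle$ for the Euler pairing $\chi(\cO_{V_\gamma},M)$.

\begin{Theorem}\label{thm:all}
Let $R^\gamma_\cZ$ be obtained from $R_\cZ$ by the substitution
\[
(v,\bq)^M\mapsto(-q)^{\langle\gamma,M\rangle}(v,\bq)^M.
\]
Then $DT^\gamma_\cZ(s)=R_\cZ^\gamma(\sigma^\gamma(s))$, where at each fixed point $\sigma^\gamma$ is a Miura transformation over $\Frac K[[\bq]]$ that depends only on the chart and the core there.
\end{Theorem}

The proof is in Section \ref{sec:all}. In the GW variables, the substitution is a translation of $x$ and $\log v$.

\section{Local Theory}\label{sec:local}

\subsection{Notation}

We fix a chart $\cX=[\bC^3/\bZ_n]$ and use the following notation.

\medskip
\begin{center}
\begin{tabular}{c||p{9.2cm}}
$\Lambda$ & $\bZ^3/\bZ(1,1,1)$, with generators $e_1,e_2,e_3$\\
$w(m)$ & $m_1w_1+m_2w_2+m_3w_3$ for $m\in\Lambda$\\
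$\Lambda_0$ & the $m\in\Lambda$ whose \emph{color} $m_1-m_2$ is $0$ modulo $n$\\
$\bq$, $q$ & $(q_0,\dots,q_{n-1})$ with indices modulo $n$, and $q_0\cdots q_{n-1}$\\
$\bF$ & the fraction field of the $K$-algebra spanned by the formal powers $\bq^a$, $a\in K^n$\\
$\bE$ & the fraction field of $K[[\bq]]$ with these formal powers adjoined\\
$\lambda$ & an $(n+2)$-tuple of partitions $(\lambda_1,\lambda_2,\lambda^0,\dots,\lambda^{n-1})$\\
$\square_j$ & the tuple with one box in $\lambda^j$ and no other boxes
\end{tabular}
\end{center}
\medskip

The subfields $\bF$ and $\Frac K[[\bq]]$ of $\bE$ are linearly disjoint over $K(\bq)$, so they intersect in $K(\bq)$.

When we discuss legs, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and the cross-section of the $i$th leg of a 3D partition is read with rows along $e_j$. The \emph{Maya diagram} of a partition $\rho$ is the set $\{\rho_r-r:r\geq1\}\subset\bZ$, whose elements are called particles.

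We index $n$-cores by vectors $\gamma\in\bZ^n$ with sum zero: $\gamma_l$ is the number of boxes of color $l$ minus the number of color $l+1$. The partition $\bar\lambda$ with core $\gamma$ and quotient $(\lambda^0,\dots,\lambda^{n-1})$ has a particle at $n(a+\gamma_j)+j$ for each particle $a$ of $\lambda^j$. We write $\lambda[\gamma]$ for the triple of legs $(\lambda_1,\lambda_2,\bar\lambda)$.

Label each particle by its residue class and its rank within that class. Let $\sgn(\bar\lambda)$ be the sign of the permutation that compares the order of the labels in $\bar\lambda$ with their order in the core. Equivalently, it is the product of the usual signs of the $n$-ribbons removed in reaching the core.

\subsection{DT Vertex}

Let $\cA$ be the group ring $\bZ[\Lambda]$ with the three elements $1-t_i$ inverted. For $f\in\cA$ define
\[
|f|_l=[z^0]\ \frac1n\sum_\alpha\xi^{-\alpha l}f(\zeta^\alpha e^{zw}),\qquad\omega_0(f)=\prod_lq_l^{|f|_l}.
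\]
Thus $|\chi_\Pi|_l$ is a regularized number of boxes of color $l$. If $m$ has color $l$, then
\begin{equation}\label{eq:reg}
\omega_0(t^m)=q_l,\qquad\omega_0\Big(\frac{t^m}{1-t_3}\Big)=q_l^{\frac12-\frac{w(m)}{w_3}}.
\end{equation}

\begin{definition}
Let
\[
N^\gamma_\lambda(s)=\sum_\Pi\omega_0(\chi_\Pi)\exp\Big(\sum s_{\alpha,k}\tau_{\alpha,k}(\Pi)\Big),
\]
summed over 3D partitions with legs $\lambda[\gamma]$. The \emph{primary} and \emph{normalized descendant} DT vertices are
\[
P^\gamma_\lambda=\sgn(\bar\lambda)\frac{N^\gamma_\lambda(0)}{N^\gamma_\emptyset(0)},\qquad
E^\gamma_\lambda(s)=\frac{N_\lambda^\gamma(s)/N^\gamma_\lambda(0)}{N^\gamma_\emptyset(s)/N^\gamma_\emptyset(0)}.
\]
For $\gamma=0$ we write $P_\lambda$ and $E_\lambda^{DT,\cX}$.
\end{definition}

The coefficients of $E^\gamma_\lambda$ lie in $K[[\bq]]$. Let $\sT_\gamma$ be the automorphism $q_l\mapsto q^{\gamma_l-\gamma_{l-1}}q_l$ of $\bF$. It fixes all powers of $q$.

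\begin{lemma}\label{lem:shift}
We have $P_\lambda\in\bF$ and $P^\gamma_\lambda=\sT_\gamma P_\lambda$.
\end{lemma}

\begin{proof}
Define monomials $y_a$ for $a\in\bZ$ by $y_a=q_ay_{a-1}$ and $y_0\cdots y_{n-1}=q^{n/2}$. Then $y_{a+n}=qy_a$ and $\sT_\gamma y_a=y_{a+n\gamma_a}$. Let $b$ be the Maya diagram of $\bar\lambda$, and put $[x]=x^{-1/2}-x^{1/2}$ and $\kappa=(w_2-w_1)/2w_3$. In our normalization, the closed formula \cite[Theorem 12]{BCY} reads
\begin{equation}\label{eq:bcy}
N^\gamma_\lambda(0)=c_\gamma\,c_{\lambda_1,\lambda_2}\,H_{\bar\lambda}\sum_\rho s_{\lambda_1'/\rho}(y_a^{-1}:a\in b)\,s_{\lambda_2/\rho}(y_a:a\notin b).
\end{equation}
Here $c_\gamma$ depends only on $\gamma$, the factor $c_{\lambda_1,\lambda_2}$ is a power of $q$ depending only on $\lambda_1,\lambda_2$, and
\[
H_{\bar\lambda}=\prod_{m\in\bar\lambda}q_{m_1-m_2}^{\kappa(m_1-m_2)}\prod_{h<p,\ h\notin b,\ p\in b}[y_p/y_h]^{-1}.
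\]
To convert to this form, multiply the formula of \cite{BCY} by the values of $\omega_0$ on the three legs. A box $(m_2,m_3)$ of $\lambda_1$ contributes to $q_l$, for $0\le l<n$, the exponent
\[
\frac12-\frac ln+\Big\lfloor\frac{l+m_2}{n}\Big\rfloor+\frac{(m_2-m_3)w_3}{nw_1}.
\]
The first two terms rescale the Schur variables, and the third cancels the factor $q^{-A_\lambda}$ of \cite{BCY}. The second leg is symmetric. For the third, use \eqref{eq:reg} and the fact that the box $m$ lies in $m_1+m_2+1$ hooks.

The power sums of the Schur variables in \eqref{eq:bcy} are finite sums of geometric series, so they lie in $\bF$. Passing from core $0$ to core $\gamma$ moves each site $a$ to $a+n\gamma_a$, and so acts on these power sums by $\sT_\gamma$.

It remains to treat $\sgn(\bar\lambda)H_{\bar\lambda}$. Cut off each residue class of $b$ at a very negative place. Let $b^+$ be the remaining finite set of particles, and let $b^-\subset b^+$ consist of the lowest one in each class. Moving a particle from $a$ to $a+n$ multiplies $\sgn(\bar\lambda)H_{\bar\lambda}$ by
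\[
(q^{n/2}y_a^n)^\kappa\prod_{p\in b^+\setminus\{a\}}\frac{[qy_a/y_p]}{[y_a/y_p]}\prod_{p\in b^-}\frac{1}{[qy_a/y_p]}.
\]
For a common cutoff, this follows by writing the product over empty sites $h<p$ as the product over all sites below $p$ divided by the product over particles below $p$. The change in $\sgn$ accounts for the particles that are jumped. Lowering the cutoff of a single class leaves the expression unchanged, so it is valid for all cutoffs. We may therefore move the cutoffs along with the particles, and the factor for core $\gamma$ is $\sT_\gamma$ of the factor for core $0$. Every $\bar\lambda$ is reached from its core by such moves.
\end{proof}

\subsection{GW Vertex}

Let the target be $\cX$ or $Y$. The vertex of \cite{Ross} has a variable $p_\kappa$ for each type of disk. There are variables $p_d^+$ and $p^-_d$ for disks of winding $d$ on the first two legs, and $p_d^\alpha$ for disks in the third direction. A disk contributes an insertion $uD_\kappa\phi_\kappa/(\eta_\kappa-\psi)$, where $\phi_\kappa$ is one of the $\phi_\alpha$ and $D_\kappa\in K^\times$ is the disk function. For $p_d^+$ and $p_d^-$, the weight $\eta_\kappa$ is $nw_1/d$ and $nw_2/d$. For $p_d^\alpha$ we have $\eta_\kappa=w_3/d$ and $\phi_\kappa=\phi_\alpha$.

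Let $\mathbf{p}$ be the sum of these insertions with coefficients $p_\kappa$. The descendant GW vertex is
\[
G(s;p)=\exp\sum_{l\geq1,\ g,r\geq0}\frac{u^{2g-2}}{l!\,r!}\big\langle\mathbf{p}^l,(\mathbf{x}+\mathbf{s})^r\big\rangle_{g,l+r}.
\]
For $Y$ we set $\mathbf{x}=0$ and sum over curve classes with weights $Q^\beta$. Unstable terms follow the usual conventions of localization. In particular, in degree zero,
\begin{equation}\label{eq:unstable}
\Big\langle\phi\,f(\psi),\frac{\phi'}{\eta-\psi}\Big\rangle_{0,2}=(\phi,\phi')\,f(-\eta).
\end{equation}

For $\cX$, let $A=K[[u,x]]$. For $Y$, let $A$ be $K[[u,Q]]$ with formal powers of the $Q_l$ adjoined. Put $L=\Frac A$. There is an embedding $\iota:\bF\to L$ with $\iota(q^a)=e^{\sqrt{-1}ua}$ for $a\in K$. For $Y$ it sends $q_l$ to $Q_l$ when $l>0$. For $\cX$ it is given by \eqref{eq:cov}, where powers of constants are defined by extending $\exp$ from $\bC$ to a character of the additive group $K$.

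\subsection{The Primary Correspondence}

By \eqref{eq:bcy}, $P_\lambda$ is the framed DT vertex of \cite{Ross}, up to transposing $\lambda_1$ and up to constants raised to the sizes of the $n+2$ partitions. These differences can be absorbed by rescaling power sums. The characters of $\bZ_n\wr S_d$ are products of Schur functions in linear combinations of the $p_d^\alpha$. The results that we take from the literature therefore have the following form.

\begin{theorem}[\cite{Ross,RZ,RossDT,MOOP}]\label{thm:primary}\ 
\begin{enumerate}
\item For both $\cX$ and $Y$,
\[
G(0;p)=\sum_\lambda\iota(P_\lambda)\,S_\lambda,\qquad S_\lambda=s_{\lambda_1}(\tilde p^+)\,s_{\lambda_2}(\tilde p^-)\prod_js_{\lambda^j}(\tilde p^j).
\]
The Schur functions are written in terms of power sums $\tilde p_d$. Each $\tilde p_d^\pm$ is a nonzero multiple of $p_d^\pm$, and $(\tilde p_d^j)_j$ is an invertible $L$-linear transform of $(p^\alpha_d)_\alpha$.
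\item The GW gluing rules are diagonal in the bases $S_\lambda$, and they agree with the DT gluing rules. The DT gluing rules of $\cZ$ and $W$ also agree. Thus each of the four primary potentials is a sum $\sum_\lambda C_\lambda$ over multi-regular assignments of partitions to the compact invariant lines of $\cZ$. The term $C_\lambda$ is the same in all four cases, and it is a Novikov monomial times a rational function of $\bq$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 3]{Ross} for $\cX$. For $Y$ it is obtained in \cite[Section 4]{Ross} from \cite{MOOP} and \cite[Theorem 3.1]{RossDT}. Part (2) is the comparison of gluing algorithms by which \cite[Theorem 2.1]{RZ} and the main theorem of \cite{RossDT} are proved.

Write $G(s;p)=\sum G_\lambda(s)S_\lambda$. The normalized descendant GW vertices $E_\lambda^{GW,\cX}$ and $E_\lambda^{GW,Y}$ are the ratios $G_\lambda(s)/G_\lambda(0)$.

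In the localization formulas \cite{RossLoc,BCY}, an insertion supported at a fixed point changes only the vertex factor at that point. We apply this first to $Y$, which is glued from $n$ copies of $\bC^3$. Let $\rho$ run over assignments of partitions to its $n-1$ compact lines, and let $C_{\lambda,\rho}$ be the corresponding primary term, scaled so that $C_{\lambda,\emptyset}=1$. By the smooth case of Theorem \ref{thm:primary}, this is the same in GW and DT theory, and it is a monomial in $Q$ times an element of $K(q)$. Then
\begin{equation}\label{eq:Y}
E^Y_\lambda(s)=\frac{M_\lambda(s)/M_\lambda(0)}{M_\emptyset(s)/M_\emptyset(0)},\qquad M_\lambda(s)=\sum_\rho C_{\lambda,\rho}\prod_\alpha E^{\bC^3}_{(\lambda,\rho)(\alpha)}(s_\alpha),
\end{equation}
where $(\lambda,\rho)(\alpha)$ denotes the legs at the $\alpha$th fixed point. This formula holds in GW theory, and it defines $E_\lambda^{DT,Y}$ in DT theory. In the same way, each of $GW_\cZ$, $DT_\cZ$, $GW_W$ and $DT_W$ is equal to
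\begin{equation}\label{eq:glue}
\sum_\lambda C_\lambda\prod_oE_{\lambda(o)}(s_o),
\end{equation}
where $E$ is the normalized descendant vertex of the theory in question.

\section{Descendant Vertex Correspondence}\label{sec:vertex}

Call a family of series $E_\lambda(s)$ with constant terms $1$ \emph{nondegenerate} if
\begin{equation}\label{eq:sigma}
\sigma_{j,k}=\partial^k\big(E_{\square_j}(s)-1\big)
\end{equation}
is a Miura transformation. Its \emph{normal form} is then the family $R_\lambda$ defined by $E_\lambda(s)=R_\lambda(\sigma(s))$. Miura transformations of $s$ commute with $\partial$, so they preserve both nondegeneracy and the normal form.

\begin{Theorem}\label{thm:vertex}
The four families $E^{DT,\cX}$, $E^{GW,\cX}$, $E^{DT,Y}$ and $E^{GW,Y}$ are nondegenerate. They have the same normal form $R_\lambda$, and its coefficients lie in $K(\bq)$. For every $\gamma$, the family $E^\gamma$ is nondegenerate with normal form $\sT_\gamma R_\lambda$.
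\end{Theorem}

After checking nondegeneracy, we prove the theorem in four steps.
\begin{itemize}
\item DT descendants define a translation-covariant deformation of a solution of the Pl\"ucker relations.
\item All such deformations obey universal formulas.
\item Disk insertions define deformations of the same kind.
\item By interpolation, GW descendants obey the universal formulas.
\end{itemize}
The core $\gamma$ is fixed throughout.

\subsection{Nondegeneracy}

\begin{lemma}\label{lem:nondeg}
The families $E^{GW,\cX}$, $E^{GW,Y}$ and $E^\gamma$ are nondegenerate.
\end{lemma}

\begin{proof}
The $G_{\square_j}$ are an invertible linear transform of the coefficients of the $p_1^{\alpha'}$ in $G$. By \eqref{eq:unstable}, the derivative of such a coefficient in $s_{\alpha,0}$, taken at $s=0$, is $u^{-1}D_\kappa\big((\phi_\alpha,\phi_{\alpha'})+\cdots\big)$, where the omitted terms vanish at $u=x=Q=0$. The pairing is nondegenerate, which settles the GW cases.

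Now consider the matrix $\partial E^\gamma_{\square_j}/\partial s_{\alpha,0}(0)$. A box in the cross-section of the third leg contributes $-1/w_3$ to $\tau_{0,0}$. So every entry of the column $\alpha=0$ is $-n/w_3$. For $\alpha\neq0$ we have $\tau_{\alpha,0}(\Pi)=\sum_l\xi^{\alpha l}|\chi_\Pi|_l$, so the entry is
\[
\sum_l\xi^{\alpha l}q_l\frac{\partial}{\partial q_l}\log P^\gamma_{\square_j}.
\]
This derivation kills $q$ and hence commutes with $\sT_\gamma$. By Lemma \ref{lem:shift} we may assume $\gamma=0$.

It suffices to evaluate at $\bq=0$, where only the smallest $\Pi$ contributes. Its third leg is the hook whose box of color $l$ is $le_1$ for $l\leq j$ and $(n-l)e_2$ for $l>j$. By \eqref{eq:reg}, row $j$ minus row $j-1$ has entry $0$ in column $0$ and entry $\xi^{\alpha j}\big((n-j)w_2-jw_1\big)/w_3$ in column $\alpha\neq0$. The matrix $(\xi^{\alpha j})_{0<\alpha,j<n}$ is invertible, so the determinant is nonzero.
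\end{proof}

\subsection{Pl\"ucker Relations}

A \emph{state} $b$ is a pair $(c,\mu)$, where $c\in\Lambda$ and $\mu$ is a triple of partitions. Its size $|b|$ is the total size of $\mu$, and it is a \emph{vacuum} if $|b|=0$. We write $t^{c'}b=(c+c',\mu)$, and we regard $\lambda[\gamma]$ as a state with $c=0$.

We also view $b$ as a set of \emph{sites} in $\{1,2,3\}\times\bZ$, ordered lexicographically. On leg $i$ it is the Maya diagram of $\mu_i$ shifted by the \emph{charge} $c_j-c_k$. This identifies states with triples of shifted Maya diagrams of total charge zero. We write $b+a$ and $b-a$ for adding and removing a site. A function $Z$ on states satisfies the \emph{Pl\"ucker relations} if
\begin{equation}\label{eq:pl}
\sum_{a\in b''\setminus b'}(-1)^{\#\{a'\in b'\triangle b''\,:\,a'<a\}}Z(b'+a)\,Z(b''-a)=0
\end{equation}
whenever $b'$ and $b''$ have total charges $-1$ and $1$. The sum is finite.

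For a 3D partition $\Pi$ with legs $\mu$, the set $c+(\bZ^3_{\geq0}\setminus\Pi)$ has character
\[
I_{c,\Pi}=t^c\Big(\prod_i(1-t_i)^{-1}-\chi_\Pi\Big)\in\cA.
\]
Put $Z_0(b)=\sum_\Pi\omega_0(-I_{c,\Pi})$. This is a nonzero element of $\bE$.

Fix $m\geq1$ and commuting variables $\eps_1,\dots,\eps_m$ with $\eps_i^2=0$. The letter $S$ denotes a nonempty subset of $[m]=\{1,\dots,m\}$, and $\eps_S=\prod_{i\in S}\eps_i$. Let $\cB=\bE[\Lambda_0^m]$ be the group algebra. Write $\theta_i^c$ for the element $c$ of the $i$th factor, and $\theta_S^c=\prod_{i\in S}\theta_i^c$.

\begin{definition}
A \emph{deformation} over a commutative $\cB$-algebra is a function
\[
Z(b)=Z_0(b)\Big(1+\sum_S\delta_S(b)\eps_S\Big),
\]
with each $\delta_S(b)$ in that algebra, which satisfies \eqref{eq:pl} and
\begin{equation}\label{eq:equiv}
\delta_S(t^cb)=\theta_S^c\,\delta_S(b)\qquad(c\in\Lambda_0).
\end{equation}
We define its coefficients $E_{\lambda,S}$ by
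\[
1+\sum_SE_{\lambda,S}\,\eps_S=\frac{Z(\lambda[\gamma])/Z_0(\lambda[\gamma])}{Z(\emptyset[\gamma])/Z_0(\emptyset[\gamma])}.
\]
\end{definition}

To relate deformations to descendants, put $z_S=\sum_{i\in S}z_i$ and consider
\begin{equation}\label{eq:exp}
s_{\alpha,k}=\sum_Sa_{\alpha,S}\,z_S^k\,\eps_S,
\end{equation}
where the $a_{\alpha,S}$ are indeterminates.

\begin{lemma}\label{lem:dt}
There is a deformation over $\bE[[z]][z_S^{-1}][a]$, with $\theta_i^c=e^{z_iw(c)}$, for which $E_{\lambda,S}$ is the coefficient of $\eps_S$ in $E_\lambda^\gamma(s)$ under the substitution \eqref{eq:exp}.
\end{lemma}

\begin{proof}
Define a homomorphism on the additive group of $\cA$ by
\[
\omega(f)=\omega_0(f)\exp\Big(\sum_{\alpha,S}a_{\alpha,S}\,z_S^{\delta_{\alpha,0}}f(\zeta^\alpha e^{z_Sw})\,\eps_S\Big),
\]
and put $Z(b)=\sum_\Pi\omega(-I_{c,\Pi})$. For $\alpha\neq0$, the polar part of $\chi_\Pi(\zeta^\alpha e^{zw})$ depends only on the core. It cancels in the ratio defining $E_{\lambda,S}$, as does the term $\prod(1-t_i)^{-1}$. So the coefficients are as claimed.

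Let $c'\in\Lambda_0$. Then $\omega_0((1-t^{c'})f)=1$ for every Laurent polynomial $f$. The characters belonging to one state differ by Laurent polynomials, so
\begin{equation}\label{eq:mult}
Z_0(t^{c'}b)/Z_0(b)=\omega_0\big((1-t^{c'})I_{c,\Pi}\big)
\end{equation}
for every $\Pi$. In the exponential factor, multiplying $f$ by $t^{c'}$ multiplies $\eps_S$ by $\theta_S^{c'}$. This proves \eqref{eq:equiv}.

For \eqref{eq:pl} we use the following standard fact \cite[Theorem 4.1]{Lam}. Take an edge-weighted bipartite graph in a disk, whose boundary edges are numbered cyclically and are all attached to interior vertices of one color. For a set of boundary edges, form the weighted sum of the matchings that cover all interior vertices and use exactly those boundary edges. These sums satisfy the Pl\"ucker relations. The relations are polynomial identities in the edge weights, so they hold over any commutative ring.

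Viewed along $(1,1,1)$, the surface of $c+(\bZ^3_{\geq0}\setminus\Pi)$ is a lozenge tiling of the plane. For a fixed state $b$, we obtain exactly once each tiling that differs from that of the smallest $\Pi$ in finitely many lozenges. Say that a lozenge has type $i$ if it comes from a face perpendicular to $e_i$. Far along the $i$th leg, the strip $a\leq m_j-m_k\leq a+1$ consists of lozenges of type $j$ if $(i,a)\in b$, and of type $k$ otherwise.

Consider the finitely many states in one relation \eqref{eq:pl}, and the triangle
\[
m_1-m_3\leq N,\qquad m_2-m_1\leq N,\qquad m_3-m_2\leq N.
\]
Its $i$th side is parallel to $e_j$, and the strips $-N\leq a<2N$ divide it into unit segments $(i,a)$. These occur around the boundary in lexicographic order. For large $N$, the tiling of the smallest $\Pi$ has a lozenge straddling the segment $(i,a)$ exactly when $(i,a)\in b$. Let $Z^N(b)$ be the part of $Z(b)$ coming from tilings that differ from this one only inside the triangle. These tilings are the matchings of the graph dual to the triangle that use exactly the boundary edges in $b$.

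We check that their weights come from edge weights. The series $(1-t_3)I_{c,\Pi}$ is the sum of $t^m$ over the lozenges of type $3$, where $m\in\Lambda$ is the position of the lozenge. Give such a lozenge the weight $\omega(-t^m/(1-t_3))$, and give the others weight $1$. Outside the triangle, the sets of type $3$ lozenges of our states differ only by finitely many half-infinite rows along the first two legs. The presence of the row in the strip $(i,a)$ depends only on whether $(i,a)\in b$. Its contribution is $\omega$ applied to a geometric series in $\cA$. Up to a factor common to all the states, it can therefore be absorbed into the weight of the boundary edge $(i,a)$.

Thus $Z^N$ satisfies the given relation. As $N\to\infty$, each coefficient in $\bq$ of $Z^N(b)$ stabilizes to that of $Z(b)$.
\end{proof}

\subsection{Rigidity}

Let $F$ be a field containing $\bE[\Lambda_0]$. The deformations over $F$ with $m=1$ are functions $\delta$ subject to linear equations, so they form a vector space.

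\begin{lemma}\label{lem:linear}
If such a $\delta$ satisfies $\delta(\square_j[\gamma])=\delta(\emptyset[\gamma])$ for all $j$, then $\delta=0$.
\end{lemma}

\begin{proof}
We first show that if $\delta$ vanishes on all vacua, then $\delta(b)=0$ for every $b$. We use induction on $|b|$. Let $b_0$ be the vacuum with the same charges as $b$, and choose $h\in b_0\setminus b$.

Suppose that $b_0\setminus b$ has at least two elements. The relation \eqref{eq:pl} for $b_0-h$ and $b+h$ is
\[
Z(b_0)Z(b)=\sum_{p\in b\setminus b_0}\pm Z(b_0-h+p)\,Z(b+h-p).
\]
Give the site $(i,a)$ the energy $|a-r_i+\frac12|$, where $r_i$ is the $i$th charge of $b_0$. For any state $b'$, the total energy of $b'\triangle b_0$ is at least $|b'|$, with equality if $b'$ has the same charges as $b_0$. For each state $b'$ on the right, $b'\triangle b_0$ is a proper subset of $b\triangle b_0$. So these states are smaller than $b$, and $\delta(b)=0$.

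Otherwise $b=b_0-h+p$, with $h$ and $p$ on the same leg $i$, so that $b$ is a single hook. Translation by $e_i$ fixes leg $i$. It adds a site $p'$ to leg $k$ and removes a site $h'$ from leg $j$. The relation \eqref{eq:pl} for $b_0-h$ and $t_ib_0+p$ has three terms:
\begin{equation}\label{eq:hook}
Z(b_0)Z(t_ib)\pm Z(b)Z(t_ib_0)\pm Z(b_0-h+p')\,Z(b_0-h'+p)=0.
\end{equation}
The last two states carry a single column and a single row, of total size $|b|-1$. By induction, $\delta(t_ib)=C\delta(b)$ for some $C\in\bE$. The same applies to all translates of $b$, so $\delta(t_i^nb)=C'\delta(b)$ with $C'\in\bE$. But $ne_i\in\Lambda_0$, so \eqref{eq:equiv} gives $(\theta^{ne_i}-C')\delta(b)=0$. Since $\theta^{ne_i}\notin\bE$, we get $\delta(b)=0$.

The vacua form $n$ orbits under $\Lambda_0$. Hence the space of deformations has dimension at most $n$. Now take $F=\bE((z))$ with $\theta^c=e^{zw(c)}$. This embeds $\bE[\Lambda_0]$ because $w$ is injective on $\Lambda$. By Lemmas \ref{lem:dt} and \ref{lem:nondeg}, the map
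\[
\delta\mapsto\big(\delta(\square_j[\gamma])-\delta(\emptyset[\gamma])\big)_j\in F^n
\]
is surjective, and therefore injective. This proves the lemma for $\bE((z))$ and for its subfield $F_0=\Frac\bE[\Lambda_0]$. The general case follows by composing $\delta$ with $F_0$-linear maps $F\to F_0$.
\end{proof}

\begin{proposition}\label{prop:universal}
For each $m$ and $\lambda$ there are a nonzero $\Delta\in\cB$ and a polynomial $\Phi$ over $\cB$ such that every deformation, over every $\cB$-algebra, satisfies
\begin{equation}\label{eq:universal}
\Delta\cdot E_{\lambda,[m]}=\Phi\big((E_{\square_j,S})_{j,S}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cU$ be the $\cB$-algebra generated by symbols $\delta_S(b)$ subject to \eqref{eq:pl} and \eqref{eq:equiv}. It carries the universal deformation. Put $F=\Frac\cB$, and let $\cU'$ be the $F$-subalgebra of $\cU\otimes_\cB F$ generated by the $E_{\square_j,S}$. We show by induction on $|S|$ that $\cU'$ contains every $\delta_S(b)$.

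Let $\ell$ be an $F$-linear functional on $\cU\otimes_\cB F$ that vanishes on $\cU'$. The coefficient of $\eps_S$ in \eqref{eq:pl} is the linearized relation for $\delta_S$ plus a polynomial in the $\delta_{S'}$ with $S'\subsetneq S$. By induction, $\ell$ kills this polynomial. So $\ell\circ\delta_S$ is a first-order deformation over $F$, for the embedding of $\bE[\Lambda_0]$ given by $\theta_S$. In the same way,
\[
\delta_S(\square_j[\gamma])-\delta_S(\emptyset[\gamma])\equiv E_{\square_j,S}\equiv0\pmod{\cU'}.
\]
Lemma \ref{lem:linear} gives $\ell\circ\delta_S=0$. Since $\ell$ was arbitrary, $\delta_S(b)\in\cU'$.

It follows that $E_{\lambda,[m]}\in\cU'$. Multiplying by a suitable nonzero element of $\cB$ gives an identity \eqref{eq:universal} in $\cU$ itself.
\end{proof}

\subsection{Disk Insertions}

For $j\in\bZ_n$ and $d\geq1$, define an operator on functions of states by
\[
(J_{j,d}Z)(b)=\sum_{b'}\pm Z(b').
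\]
Here $b'$ is obtained from $b$ by moving a particle on the third leg from a site $a\equiv j\pmod n$ to an empty site $a+nd$. The sign is $-1$ to the number of particles jumped. The sum is finite.

\begin{lemma}\label{lem:disk}
Let $d_1,\dots,d_m$ be positive integers, put $d_S=\sum_{i\in S}d_i$, and let the $a'_{j,S}$ be indeterminates. Then
\[
Z=\prod_{j,S}\big(1+a'_{j,S}\,\eps_SJ_{j,d_S}\big)\,Z_0
\]
is a deformation with $\theta_i^c=q^{-d_iw(c)/w_3}$. Its coefficients $E_{\lambda,S}$ lie in $\bF[a']$. On the series $\sum_\lambda\sgn(\bar\lambda)Z(\lambda[\gamma])S_\lambda$, the operator $J_{j,d}$ acts as $d\,\partial/\partial\tilde p^j_d$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:pl} are the components of $\sum_a(e_a\wedge Z)\otimes(e_a^*\,\lrcorner\,Z)=0$, so they are preserved by elementary matrices acting on the sites. As $\eps_S^2=0$, each factor in the definition of $Z$ is a product of elementary matrices, and only finitely many of them affect a given relation. Since $Z_0$ satisfies \eqref{eq:pl} by Lemma \ref{lem:dt}, so does $Z$.

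Translation by $c\in\Lambda_0$ shifts the third leg by a multiple of $n$, so it preserves the moves $b\to b'$ and their signs. Such a move adds to the third leg a ribbon with $d$ boxes of each color. Modulo Laurent polynomials, it subtracts $\sum t^{m'}/(1-t_3)$ from the character, where $m'$ runs over the ribbon. By \eqref{eq:mult} and \eqref{eq:reg},
\[
\frac{Z_0(t^cb')}{Z_0(t^cb)}=q^{-dw(c)/w_3}\,\frac{Z_0(b')}{Z_0(b)}.
\]
Each term of $\delta_S(b)$ is a product of such ratios whose values of $d$ add up to $d_S$. This gives \eqref{eq:equiv}. The moves preserve the core, so $E_{\lambda,S}\in\bF[a']$ by Lemma \ref{lem:shift}.

On the quotient, the move adds a $d$-ribbon to $\lambda^j$. By the description of $\sgn$ in terms of labels, the sign of the move is $\sgn(\bar\lambda)\sgn(\bar\lambda')$ times $-1$ to the number of particles jumped within the class $j$, where $\bar\lambda'$ is the new partition. The last assertion is now the Murnaghan--Nakayama rule.
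\end{proof}

\subsection{Interpolation}

Fix $m$ and $\lambda$. Write $\Delta=\sum_rc_r\Delta_r$ and $\Phi=\sum_rc_r\Phi_r$, where the $c_r\in\bE$ are linearly independent over $\bF$ and the $\Delta_r$, $\Phi_r$ have coefficients in $\bF$. In Lemma \ref{lem:disk}, all $\theta_i^c$ and $E_{\lambda,S}$ are defined over $\bF$. So those deformations satisfy, for each $r$,
\begin{equation}\label{eq:r}
\Delta_r\cdot E_{\lambda,[m]}=\Phi_r\big((E_{\square_j,S})_{j,S}\big).
\end{equation}
Embed $\bF$ in $L$ by $\iota_\gamma=\iota\circ\sT_\gamma^{-1}$. By Lemma \ref{lem:shift} and Theorem \ref{thm:primary},
\begin{equation}\label{eq:G0}
G(0;p)=\sum_\lambda\iota_\gamma(P_\lambda^\gamma)S_\lambda.
\end{equation}

\begin{lemma}\label{lem:interp}
Let $E$ be $E^{GW,\cX}$ or $E^{GW,Y}$, and let $E_{\lambda,S}$ be the coefficient of $\eps_S$ in $E_\lambda(s)$ under the substitution \eqref{eq:exp}. Then \eqref{eq:r} holds in $L[[z]][a]$, with $\theta_i^c=e^{z_iw(c)}$.
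\end{lemma}

\begin{proof}
Put $z_i=-\sqrt{-1}\,ud_i/w_3$, where the $d_i$ are indeterminates for now. Then
\[
\mathbf{s}=\sum_{\alpha,S}a_{\alpha,S}\,\eps_S\frac{\phi_\alpha}{1-d_S\psi/w_3},\qquad\theta_i^c=e^{-\sqrt{-1}\,ud_iw(c)/w_3}.
\]
Let $\cD\subset K(d_1,\dots,d_m)$ be the ring of rational functions that are regular at every point of $\bZ_{\geq0}^m$. On a fixed locus, $\psi$ is nilpotent unless the marked point lies at the end of a disk or of a noncontracted component. In that case $\psi=-\eta$, where $\eta/w_3$ is either a positive rational number or a nonconstant element of $K$. Hence the coefficient in $G(s;p)$ of each monomial in $u,x,Q,p,a,\eps$ is the Taylor series of an element of $\cD$.

Evaluate these rational functions at positive integers $d_i$. Then $\mathbf{s}$ becomes a combination of disk insertions in the third direction. By \eqref{eq:unstable}, this is also true in the unstable terms. Therefore
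\[
G(s;p)=\frac{G(0;p+p')}{G(0;p')},
\]
where $(p')_d^\alpha$ is a constant multiple of $\sum_{d_S=d}a_{\alpha,S}\eps_S$ and $(p')^\pm=0$. The denominator removes the connected terms that contain no disk from $p$. By Taylor's formula,
\[
G(0;p+p')=\prod_{j,S}\Big(1+a'_{j,S}\,\eps_S\,d_S\frac{\partial}{\partial\tilde p^j_{d_S}}\Big)G(0;p)
\]
for certain $L$-linear forms $a'_{j,S}$ in the $a_{\alpha,S}$. By \eqref{eq:G0}, the values of the $E_{\lambda,S}$ are thus obtained from those of Lemma \ref{lem:disk} by applying $\iota_\gamma$ and specializing $a'$. The $\theta_i^c$ also match. So \eqref{eq:r} holds at every positive integer point.

Multiply \eqref{eq:r} by a nonzero element of $A$ that clears all denominators from $L$. Both sides become series in $u$ and $x$, or in $u$ and $Q$, with coefficients in $\cD[a]$. They agree at all positive integer points, so they are equal. Expanding at $d=0$ proves the lemma.
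\end{proof}

\subsection{Final Computations}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
The substitution \eqref{eq:exp} makes sense for any power series $a_{\alpha,S}$ in $z$, and it turns $\partial$ into multiplication of $\eps_S$ by $z_S$. So Miura transformations and their inverses take substitutions of this form to substitutions of this form.

Let $E$ be a nondegenerate family with normal form $R$, and fix $\mathbf{j}=(j_1,\dots,j_m)$. By the previous paragraph, we can choose the $a_{\alpha,S}$ so that
\[
\sigma_{j,k}(s)=\sum_i\delta_{j,j_i}z_i^k\eps_i.
\]
With this choice, $E_{\square_j,S}$ is $1$ if $S=\{i\}$ and $j=j_i$, and is $0$ otherwise. Moreover, $E_{\lambda,[m]}$ is the series
\[
R_{\lambda,\mathbf{j}}(z)=\sum_{k_1,\dots,k_m}\frac{\partial^mR_\lambda}{\partial\sigma_{j_1,k_1}\cdots\partial\sigma_{j_m,k_m}}(0)\,z_1^{k_1}\cdots z_m^{k_m}.
\]
These series, for all $m$ and $\mathbf{j}$, determine $R_\lambda$. Write $\Phi_{\mathbf{j}}$ and $\Phi_{r,\mathbf{j}}$ for the values of $\Phi$ and $\Phi_r$ at these $E_{\square_j,S}$, and embed $\cB$ in $\bE[[z]]$ by $\theta_i^c=e^{z_iw(c)}$.

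Let $R^\gamma$ be the normal form of $E^\gamma$. By Lemma \ref{lem:dt} and Proposition \ref{prop:universal},
\begin{equation}\label{eq:final}
\Delta\cdot R^\gamma_{\lambda,\mathbf{j}}=\Phi_{\mathbf{j}}\quad\text{in }\bE[[z]].
\end{equation}
Let $R^{GW}$ be the normal form of $E^{GW,\cX}$ or $E^{GW,Y}$. By Lemma \ref{lem:interp},
\[
\iota_\gamma(\Delta_r)\cdot R^{GW}_{\lambda,\mathbf{j}}=\iota_\gamma(\Phi_{r,\mathbf{j}})\quad\text{in }L[[z]]
\]
for all $r$, and some $\Delta_r$ is nonzero. Apply to this equation the $\bF$-linear functionals on $L$ that vanish on $\iota_\gamma(\bF)$. Since $\bF[[z]]$ is a domain, we find that $R^{GW}_{\lambda,\mathbf{j}}=\iota_\gamma(R')$ for some $R'\in\bF[[z]]$. Then $\Delta_rR'=\Phi_{r,\mathbf{j}}$ for all $r$, so $\Delta R'=\Phi_{\mathbf{j}}$. Comparing with \eqref{eq:final} gives $R'=R^\gamma_{\lambda,\mathbf{j}}$.

Hence the coefficients of $R^\gamma_\lambda$ lie in $\bF\cap\Frac K[[\bq]]=K(\bq)$, and
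\[
R_\lambda^{GW}=\iota\big(\sT_\gamma^{-1}R^\gamma_\lambda\big).
\]
Put $R_\lambda=R^0_\lambda$. The case $\gamma=0$ proves the theorem for $E^{DT,\cX}$, $E^{GW,\cX}$ and $E^{GW,Y}$. Since $\iota$ is injective, we also get $R_\lambda^\gamma=\sT_\gamma R_\lambda$.

It remains to treat $E^{DT,Y}$. In \eqref{eq:Y}, replace each $\bC^3$ vertex by its normal form. This gives a family $E'$ with coefficients in $K(q)[[Q]]$. By the case $n=1$ just proved, both $E^{DT,Y}$ and $E^{GW,Y}$ are Miura transforms of $E'$, after embedding $K(q)$ in $K((q))$ and in $K((u))$, respectively. The result for $E^{GW,Y}$ shows that $E'$ is nondegenerate with normal form $R_\lambda$. The same therefore holds for $E^{DT,Y}$.
\end{proof}

\begin{remark}
By \eqref{eq:final}, each $R_{\lambda,\mathbf{j}}(z)$ is a rational function of $\bq$ and the $e^{z_iw_l}$, and the proof of Lemma \ref{lem:linear} is a recursion for it. For example, let $n=m=1$ and $\lambda=(\emptyset,\emptyset,(2))$. Two applications of \eqref{eq:hook} give, with $t=e^{zw}$,
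\[
R_{\lambda,0}(z)=(1+q)\frac{t_3-q+(1-q)t_1t_3}{t_3-q^2}=2+\Big(w_1+\frac{qw_3}{1+q}\Big)z+\cdots.
\]
On the GW side, the two displayed coefficients can be confirmed independently by the string and dilaton equations.
\end{remark}

\section{Classes That Are Not Multi-Regular}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We work in the Grothendieck group of sheaves on $\cZ$ that are equivariant for the full torus and have proper support of dimension at most one. A class $F$ has a character $\chi_o(F)\in\cA$ in each chart. Put
\[
\Omega(F)=\prod_o\omega_0(\chi_o(F)).
\]

\emph{Signs.} By \cite[Section 6]{BCY}, $\nu(V)=\se([\cO_V])$ for the following function $\se$. Write the equivariant Euler pairing as $\chi(F,F)=U-U^*$, where $*$ is the dual twisted by the character of the canonical bundle. Then $\se(F)=(-1)^{\chi(F)+\dim U}$. This is unchanged when $F$ is twisted by a character, and Serre duality gives
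\begin{equation}\label{eq:quad}
\se(F+F')=\se(F)\,\se(F')\,(-1)^{\chi(F,F')}.
\end{equation}
The McKay correspondence takes multi-regular classes to classes of dimension at most one on $W$, so the Euler pairing vanishes on them. Hence
\[
\mu(M)=\se(M)\,(v,\bq)^M/\Omega(M)
\]
is multiplicative on multi-regular classes $M$.

We have $\mu=1$ on skyscraper sheaves, by our choice of signs. We also have $\mu=1$ on $(1-t^c)F$, where $F$ is a line bundle on a compact line and $t^c$ is a character of the torus. Indeed, the factors of $\Omega$ at the two ends of the line are inverse to each other, because the tangent weights of the coarse line are opposite. So $\mu(M)$ depends only on the multiplicities of $M$ along the compact lines.

\emph{The sum over fixed points.} Let $V$ have type $\gamma$ and cross-sections $\lambda[\gamma]$, and put $M=[\cO_V]-[\cO_{V_\gamma}]$. This class has the same multiplicities as the multi-regular assignment $\lambda$, so $\mu(M)=\mu_\lambda$ does not depend on $\gamma$. By \eqref{eq:quad}, up to a factor depending only on $\gamma$,
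\[
\nu(V)(v,\bq)^{[\cO_V]}=(-1)^{\langle\gamma,M\rangle}\mu_\lambda\,\Omega(M).
\]
Omit the sign $(-1)^{\langle\gamma,M\rangle}$ for the moment. Then $DT_\cZ^\gamma$ becomes
\[
\sum_\lambda\mu_\lambda\prod_oP^\gamma_{\lambda(o)}E^\gamma_{\lambda(o)}(s_o),
\]
since the factors $\sgn(\bar\lambda)$ at the two ends of a singular line cancel. For empty $\gamma$ this shows that $C_\lambda=\mu_\lambda\prod_oP_{\lambda(o)}$. For general $\gamma$, Lemma \ref{lem:shift} and Theorem \ref{thm:vertex} show that the sum is a Miura transform of
\begin{equation}\label{eq:shifted}
\sum_\lambda\mu_\lambda\prod_o\sT_\gamma\big(P_{\lambda(o)}R_{\lambda(o)}\big).
\end{equation}

\emph{The shift.} By localization, $\langle\gamma,M\rangle$ is the sum over $o$ of
\[
\Big|(1-t_1^{-1})(1-t_2^{-1})\Big(\sum_mt^{-m}\Big)\chi_o(M)\Big|_0,
\]
where $m$ runs over the boxes of the core at $o$. At $t=e^{zw}$ the character $\chi_o(M)$ has at most a simple pole, so the untwisted term contributes nothing. At $t=\zeta^\alpha e^{zw}$ with $\alpha\neq0$ it is regular, because $M$ is multi-regular. Evaluating these terms at $z=0$ gives
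\[
\langle\gamma,M\rangle=\sum_o\sum_l(\gamma_l-\gamma_{l-1})\,|\chi_o(M)|_l.
\]
In other words, $\sT_\gamma\Omega(M)=q^{\langle\gamma,M\rangle}\Omega(M)$. So \eqref{eq:shifted} is obtained from $R_\cZ$ by the substitution $(v,\bq)^M\mapsto q^{\langle\gamma,M\rangle}(v,\bq)^M$.

Restoring the omitted sign is the substitution $(v,\bq)^M\mapsto(-1)^{\langle\gamma,M\rangle}(v,\bq)^M$, which fixes $q$. It turns \eqref{eq:shifted} into $R^\gamma_\cZ$, and it changes the signs of some of the $q_{i,l}$ in the Miura transformations.
\end{proof}

\end{document}
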